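\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{quest}{Question}
\renewcommand{\thequest}{\Alph{quest}}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sp}{\mathbb S}
\newcommand{\MM}{\mathbb M}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\Sym}{\mathrm S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The symmetric invariants of centralizers and Hilbert's fourteenth problem}
\author{Claude}
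\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a simple Lie algebra $\g$ in characteristic zero, with centralizer $\g^e$. We prove that the algebra $\Sym(\g^e)^{\g^e}$ need not be finitely generated. Finite generation fails for the orbit $(A_3+A_1)''$ in type ${\bf E}_7$ and for the orbit $D_5$ in type ${\bf E}_8$. In both cases we determine the algebra: up to free variables, it is the algebra of translation invariants of the plane cubics tangent to the line at infinity at a given point. As applications, the centers of the enveloping algebras of these centralizers are not noetherian, and the Poisson center of a parabolic contraction of a simple Lie algebra need not be finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
We work over an algebraically closed field $\kk$ of characteristic zero. For a finite-dimensional Lie algebra $\mathfrak a$, write
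$$Y(\mathfrak a):=\Sym(\mathfrak a)^{\mathfrak a}=\kk[\mathfrak a^*]^{\mathfrak a}$$
for its algebra of symmetric invariants. Fix a simple Lie algebra $\g$ of rank $\ell$, with adjoint group $G$, and a nilpotent element $e$ of $\g$, with centralizers $\g^e\subset\g$ and $G^e\subset G$.

Premet conjectured that $Y(\g^e)$ is a polynomial algebra in $\ell$ variables \cite[Conjecture 0.1]{PPY}. This conjecture has exceptions. Since $G^e$ is not reductive for $e\neq0$, Hilbert's finiteness theorem does not apply to them, and a more basic question arises.

\begin{quest}\label{qA}
Is $Y(\g^e)$ always finitely generated?
\end{quest}

This is Hilbert's fourteenth problem for the coadjoint representations of centralizers. We show that the answer is negative.

\subsection{Review of known results}
Panyushev, Premet and Yakimova proved Premet's conjecture in types {\bf A} and {\bf C}, and for the minimal orbit outside type ${\bf E}_8$ \cite{PPY}. Type {\bf A} is also due to Brown and Brundan \cite{BB}. Yakimova showed that the minimal orbit of ${\bf E}_8$ is a counterexample \cite{Y}. Charbonnel and Moreau gave a criterion for polynomiality in terms of the restrictions of basic invariants of $\g$ to the Slodowy slice \cite{CM1,CM2}. They applied it to many orbits of the classical algebras and of ${\bf G}_2$, ${\bf F}_4$, ${\bf E}_6$, and they found a second counterexample, in type ${\bf D}_7$. In both counterexamples, what is proved is that $Y(\g^e)$ is not polynomial. We know of no earlier example in which $Y(\g^e)$ is not finitely generated.

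Lie algebras $\mathfrak a$ for which $Y(\mathfrak a)$ is not finitely generated can be built from Nagata's counterexample \cite{Na} by taking semidirect products; see \cite[4.9.20]{Di}. That construction gives no information on centralizers.

\subsection{Main results}
Consider the following two cases, with the Bala--Carter labels of \cite{CoM}:
\begin{equation}\label{cases}
\begin{array}{lll}
\g\text{ of type }{\bf E}_7, & e\text{ of type }(A_3+A_1)'', & \dim\g^e=47;\\[2pt]
\g\text{ of type }{\bf E}_8, & e\text{ of type }D_5, & \dim\g^e=48.
\end{array}
\end{equation}

\begin{theorem}\label{t1}
In both cases \eqref{cases}, the algebra $\Sym(\g^e)^{\g^e}$ is not finitely generated. It is not even noetherian.
\end{theorem}

We can describe this algebra exactly. Let $\CC$ be the eight-dimensional space of polynomials
$$F(x,\lambda)=cx^2+C(\lambda)x+D(\lambda),\qquad C=m\lambda^2+C_1\lambda+C_0,\quad D=D_3\lambda^3+\cdots+D_0 .$$
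These are the equations of the plane cubics that meet the line at infinity at least twice at the point $\lambda=0$. The group $U={\rm G}_{\rm a}^2$ acts linearly on $\CC$ by translating $x$ and $\lambda$, and the coefficients $c$ and $m$ are invariant. We grade $\kk[\CC]$ by giving degree $8-3i-2j$ to the coefficient of $x^i\lambda^j$.

\begin{theorem}\label{t2}
Let $(\g,e)$ be as in \eqref{cases}.

{\rm(i)} There is an isomorphism of graded algebras
$$\Sym(\g^e)^{\g^e}\simeq\kk[\CC]^U\otimes\kk[t_1,\dots,t_{\ell-6}],\qquad\deg t_i=1 .$$

{\rm(ii)} The algebra $\kk[\CC]^U[m^{-1}]$ is a polynomial algebra in five variables over $\kk[m^{\pm1}]$.

{\rm(iii)} The algebra $\kk[\CC]^U[c^{-1}]$ is generated over $\kk[c^{\pm1}]$ by explicit elements $I_2$, $I_3$, $\varphi_0$, $\varphi_1$, $\varphi_2,\dots$ of $\kk[\CC]^U$, with $\deg I_2=12$, $\deg I_3=18$ and $\deg\varphi_n=3n+1$. No finitely generated subalgebra of $\Sym(\g^e)^{\g^e}$ contains all the $\varphi_n$.
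\end{theorem}

For a parabolic subalgebra $\mathfrak p$ of $\g$, the \emph{parabolic contraction} is the Lie algebra $\mathfrak p\ltimes\g/\mathfrak p$, in which $\g/\mathfrak p$ is an abelian ideal \cite{PY}.

\begin{coro}\label{c1}
Let $(\g,e)$ be as in \eqref{cases}.

{\rm(i)} The center of the enveloping algebra of $\g^e$ is not noetherian.

{\rm(ii)} The algebra $\Sym(\g^e)^{G^e}$ is not finitely generated. Neither is $Y(\mathfrak p\ltimes\g/\mathfrak p)$, where $\mathfrak p$ is the Jacobson--Morozov parabolic subalgebra of $e$.

{\rm(iii)} The algebra $\Sym(t^{-1}\g^e[t^{-1}])^{\g^e[t]}$ is not finitely generated as a differential algebra.
\end{coro}

The algebras in (ii) and (iii) are known to be freely generated under suitable hypotheses on $e$, by work of Panyushev and Yakimova \cite{PY} and of Arakawa and Premet \cite{AP} respectively.

\subsection{Outline of the proof}
Up to a central summand, the two centralizers are the same Lie algebra $\q$ of dimension $46$, built from the vector and spin representations of $\so_7$. Its center is spanned by one element, which defines a linear function $m$ on $\q^*$.

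Where $m\ne0$, the invariants are obtained by removing a Heisenberg part, as is done for the minimal orbit in \cite{PPY,Y}. The difficulty is to decide which of them extend across $m=0$. They are governed by the characteristic polynomial of a $4\times4$ matrix with a double pole along $m=0$. This pole has rank one, so clearing it produces a quartic with polynomial coefficients and leading coefficient $m^2$. After inverting a quadratic invariant $c$, the algebra $Y(\q)$ becomes the kernel of a triangular derivation, which translates the variable of the quartic and acts on one further coordinate $\nu$. This kernel contains elements of fixed weight and unbounded degree in $\nu$, which rules out finite generation.

\subsection{Related work on Hilbert's fourteenth problem}
The last step follows the strategy of Roberts \cite{Ro}. Our derivation is a quartic analogue of the derivation $x^3\partial_s+s\partial_t+t\partial_u+x^2\partial_v$ of Daigle and Freudenburg \cite{DF}; see also \cite{FK}. Theorem \ref{t2} shows in passing that the invariants of a linear action of ${\rm G}_{\rm a}^2$ need not be finitely generated. Such an action, whose existence was asked by Mukai, is constructed in \cite{H14}. We claim no priority for this by-product, nor for the auxiliary Proposition \ref{pder}. What is new here is that such an algebra occurs as $Y(\g^e)$.

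\subsection{}
Section \ref{sca} contains the commutative algebra. The centralizers are described in Section \ref{scent}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sinv}, and Corollary \ref{c1} in Section \ref{scons}. Section \ref{srem} explains the link with elliptic curves and ends with a question.

\section{Preliminaries on commutative algebra}\label{sca}

\subsection{}
Let $A:=\kk[m,\nu,\Delta_0,\Delta_1,\Delta_2,\Delta_3]$ be a polynomial algebra in six variables. Set
$$\Delta_4:=m^2,\qquad\Delta_{-1}=\Delta_5:=0,\qquad\Delta(\lambda):=\sum_{i=0}^4\Delta_i\lambda^i .$$
Give $m$, $\nu$, $\Delta_i$ the \emph{weights} $1$, $0$, $i-2$. In this subsection, homogeneous means homogeneous for the weight. Define a derivation $\delta$ of $A$, of weight $1$, by
$$\delta m=0,\qquad\delta\nu=4m,\qquad\delta\Delta_i=(i+1)\Delta_{i+1},$$
and denote its kernel by $A^\delta$.

The subalgebra $A_0:=\kk[\Delta_0,\dots,\Delta_4]$ is the coordinate algebra of the space of binary quartics, and $A=(A_0\oplus mA_0)[\nu]$. The Lie algebra $\mathfrak{sl}_2$ acts locally finitely on $A_0$ by derivations. The raising operator is $\delta$, the lowering operator is given by $\delta_-\Delta_i=(5-i)\Delta_{i-1}$, and $[\delta,\delta_-]$ acts as twice the weight. By the classical description of the covariants of a quartic \cite{GY}, $A_0^\delta$ is generated by $\Delta_4$, by
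$$H_2:=8\Delta_4\Delta_2-3\Delta_3^2,\qquad H_3:=\Delta_3^3-4\Delta_4\Delta_3\Delta_2+8\Delta_4^2\Delta_1,$$
and by the two $\mathfrak{sl}_2$-invariants
\begin{align*}
I_2&:=12\Delta_4\Delta_0-3\Delta_3\Delta_1+\Delta_2^2,\\
I_3&:=72\Delta_4\Delta_2\Delta_0+9\Delta_3\Delta_2\Delta_1-27\Delta_4\Delta_1^2-27\Delta_3^2\Delta_0-2\Delta_2^3 .
\end{align*}

\begin{lemma}\label{lwt}
A nonzero homogeneous element of $A^\delta$ has weight at least $0$. If its weight is $0$, it does not involve $\nu$.
\end{lemma}

\begin{proof}
Let $\sum_{j\le n}a_j\nu^j$ be a homogeneous element of $A^\delta$ of weight $b\le0$, with $a_j\in A_0\oplus mA_0$ and $a_n\ne0$. Then $\delta a_n=0$ and $\delta a_{n-1}=-4nma_n$. Write $a_n=a+ma'$. The elements $a$ and $a'$ lie in $A_0^\delta$ and have weights $b$ and $b-1$. Highest weights of $\mathfrak{sl}_2$ are nonnegative, so $a'=0$, $b=0$, and $a$ is a nonzero $\mathfrak{sl}_2$-invariant. If $n>0$, the component in $mA_0$ of the equality $\delta a_{n-1}=-4nma$ shows that $a\in\delta(A_0)$. By complete reducibility, $\delta(A_0)$ contains no nonzero $\mathfrak{sl}_2$-invariant. Hence $n=0$.
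\end{proof}

Define a second derivation $\partial$ of $A$, of weight $0$, by
$$\partial m=\Delta_3-m\nu,\qquad\partial\nu=\tfrac43\Delta_2,\qquad\partial\Delta_i=2(5-i)m\Delta_{i-1}-(i-2)\nu\Delta_i\quad(0\le i\le3),$$
and set $\varphi_n:=\partial^nm$ for $n\ge0$. The formula for $\partial\Delta_i$ also holds for $i=4$. Therefore
\begin{equation}\label{epartial}
\partial a=2m\,\delta_-a-b\nu a\qquad\text{for }a\in A_0\text{ of weight }b .
\end{equation}

\begin{prop}\label{pder}
{\rm(i)} The element $\varphi_n$ belongs to $A^\delta$. It has weight $1$ and degree $n$ in $\nu$.

{\rm(ii)} No finitely generated subalgebra of $A^\delta$ contains all the $\varphi_n$.

{\rm(iii)} The algebra $A^\delta$ is generated by $I_2$, $I_3$ and the $\varphi_n$.
\end{prop}

\begin{proof}
(i) We claim that $[\delta,\partial]=\nu\delta$. Both sides vanish on $m$. On $\nu$, the left side gives $4\Delta_3-4(\Delta_3-m\nu)=\nu\,\delta\nu$. For $a\in A_0$ of weight $b$, \eqref{epartial} gives
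$$\delta\partial a-\partial\delta a=2m[\delta,\delta_-]a-4bma-b\nu\,\delta a+(b+1)\nu\,\delta a=\nu\,\delta a .$$
This proves the claim. So $\partial$ preserves $A^\delta$, and $\varphi_n\in A^\delta$. Moreover, for $a\in A_0\oplus mA_0$ of weight $b$, the definition of $\partial$ shows that
\begin{equation}\label{elead}
\partial^na=(-b)^na\,\nu^n+\text{terms of lower degree in }\nu .
\end{equation}
Taking $a=m$ completes the proof of (i).

(ii) A finitely generated subalgebra of $A^\delta$ is contained in an algebra $A'$ generated by finitely many homogeneous elements of $A^\delta$. By Lemma \ref{lwt}, an element of weight $1$ of $A'$ is a linear combination of the generators of weight $1$, with coefficients that do not involve $\nu$. Its degree in $\nu$ is therefore bounded, and (i) concludes.

(iii) Let $A'$ be the algebra generated by $I_2$, $I_3$ and the $\varphi_n$. It is stable under $\partial$, since $\partial I_2=\partial I_3=0$ by \eqref{epartial}. We have $\varphi_2=m\nu^2-2\nu\Delta_3+\frac83m\Delta_2$ and $\delta_-H_2=24\Delta_4\Delta_1-4\Delta_3\Delta_2$, whence
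\begin{equation}\label{eH}
H_2=3(\varphi_0\varphi_2-\varphi_1^2),\qquad6H_3=m\,\partial H_2-2H_2\,\partial m .
\end{equation}
So $A'$ contains $A_0^\delta\oplus mA_0^\delta$, that is, all elements of $A^\delta$ of degree $0$ in $\nu$. Let $\psi\in A^\delta$ be homogeneous of weight $b$, with leading term $a\nu^n$ and $n>0$. Then $a\in A'$, and $b>0$ by Lemma \ref{lwt}. By \eqref{elead}, $\psi-(-b)^{-n}\partial^na$ is an element of $A^\delta$ of smaller degree in $\nu$. By induction, $\psi\in A'$.
\end{proof}

\subsection{}
Let $c$ be a new variable with $\delta c=0$, and set $B:=A[c]$ and $L:=B[(cm)^{-1}]$. Define $w,p_2,p_3,p_4\in L$ by
\begin{equation}\label{ewp}
\Delta_3=m\nu-\frac c2\,w,\qquad\frac1{m^2}\,\Delta\Bigl(\lambda-\frac{\Delta_3}{4m^2}\Bigr)=(\lambda^2+p_2)^2+c\,(p_3\lambda+p_4).
\end{equation}
Then $L$ is the polynomial algebra in $w,p_2,p_3,p_4,\Delta_3$ over $\kk[c^{\pm1},m^{\pm1}]$. The derivation $\delta$ acts on $\Delta(\lambda)$ as $d/d\lambda$. It kills $w,p_2,p_3,p_4$ and sends $\Delta_3$ to $4m^2$. Set
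$$R_m:=\kk[m^{\pm1},c,w,p_2,p_3,p_4],\qquad R:=R_m\cap B[c^{-1}].$$
We have just seen that $L^\delta=R_m[c^{-1}]$. Consequently
\begin{equation}\label{eRc}
R[c^{-1}]=L^\delta\cap B[c^{-1}]=A^\delta[c^{\pm1}].
\end{equation}
The next lemma will identify both $\kk[\CC]^U$ and $Y(\q)$ with $R$.

\begin{lemma}\label{lcrit}
Let $X$ be a finite-dimensional vector space and let $\II\subset\kk[X]$ be the common kernel of a family of derivations. Let $\Phi\colon X\to{\rm Specm}\,B=\kk^7$ be a polynomial map such that:
\begin{itemize}
\item[(1)] $\Phi^*c$ and $\Phi^*m$ are nonproportional irreducible polynomials belonging to $\II$;
\item[(2)] the image of $\Phi$ contains every point at which $m=0$ and $c\ne0$;
\item[(3)] $\II[(\Phi^*m)^{-1}]=\Phi^*(R_m)$.
\end{itemize}
Then $\Phi^*$ induces an isomorphism from $R$ onto $\II$. Moreover, $A^\delta\subset R$.
\end{lemma}

\begin{proof}
By (2), if $a\in B$ is not divisible by $m$, then $\Phi^*a$ is not divisible by $\Phi^*m$. In particular $\Phi^*$ is injective, and we regard $L$ as a subalgebra of $\kk(X)$. The same remark and (1) show that $L\cap\kk[X][c^{-1}]=B[c^{-1}]$. By (1), $\kk[X]=\kk[X][m^{-1}]\cap\kk[X][c^{-1}]$. So, by (3),
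$$\II=\II[m^{-1}]\cap\kk[X][c^{-1}]=R_m\cap B[c^{-1}]=R .$$
Finally, \eqref{eRc} gives $A^\delta\subset\II[c^{-1}]\cap\kk[X]=\II$.
\end{proof}

\begin{prop}\label{pcub}
The map $\Psi\colon\CC\to{\rm Specm}\,B$ which sends $F=cx^2+Cx+D$ to the point with coordinates $c$, $m$, $\nu=2C_1$ and $\Delta=C^2-4cD$ induces an isomorphism $R\simeq\kk[\CC]^U$.
\end{prop}

\begin{proof}
We check the conditions of Lemma \ref{lcrit}. Condition (1) is clear. A point with $c\ne0$ is the image of the polynomial $F$ with $C=m\lambda^2+\frac12\nu\lambda$ and $D=(C^2-\Delta)/4c$. This gives (2).

For (3), note first that $\Delta_3=2mC_1-4cD_3$, so that $\Psi^*w=8D_3$. This function is $U$-invariant. For $m\ne0$, set $F':=F(x-D_3\lambda/m,\lambda)$. The polynomial $F'$ has the same $c$, $m$ and $\Delta$ as $F$, and has no term in $\lambda^3$. The map $F\mapsto(D_3,F')$ is an isomorphism from $\{m\ne0\}$ onto $\kk\times\{m\ne0,\ D_3=0\}$. It sends $U$-orbits onto $U$-orbits, because linear substitutions normalize translations.

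On $\{m\ne0,\ D_3=0\}$, translation by $(\beta,\gamma)$ adds $2m\gamma$ to $C_1$ and $m\beta$ to $D_2$. Hence this set is the product of $U$ and of the set of normal forms
$$cx^2+(m\lambda^2+C'_0)\,x+D'_1\lambda+D'_0 .$$
It follows that $\kk[\CC]^U[m^{-1}]=\kk[m^{\pm1},c,D_3,C'_0,D'_1,D'_0]$. The quartic attached to the normal form of $F'$ is $(m\lambda^2+C'_0)^2-4c(D'_1\lambda+D'_0)$. It is a translate of $\Delta$ with no cubic term. Comparing with \eqref{ewp}, we get
$$\Psi^*p_2=C'_0/m,\qquad\Psi^*p_3=-4D'_1/m^2,\qquad\Psi^*p_4=-4D'_0/m^2 .$$
This proves (3).
\end{proof}

\section{Two centralizers in types ${\bf E}_7$ and ${\bf E}_8$}\label{scent}

\subsection{}\label{sspin}
Let $\VV$ be a seven-dimensional space with a nondegenerate quadratic form $c$, whose polar form is denoted by $c(\cdot,\cdot)$. Let $\Sp$ be the eight-dimensional spin module. We use the following standard facts; see for instance \cite{Ad}.

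The module $\Sp$ has an invariant nondegenerate symmetric form $(\cdot,\cdot)$. Clifford multiplication embeds $\VV$ in $\so(\Sp)$, with $v^2=c(v)\,{\rm id}$. We have
$$\so(\Sp)=\s\oplus\VV,\qquad\s:=[\VV,\VV]\simeq\so(\VV),$$
and this sum is orthogonal for the form $\langle X,X'\rangle:=\frac12\tr(XX')$. The trivial module and $\VV$ each occur once in $\Sp\otimes\Sp$.

Denote by $\pi$ the projection of $\so(\Sp)$ onto $\s$. For $s,s'\in\Sp$, define $s\wedge s'\in\so(\Sp)$ by $(s\wedge s')s''=(s',s'')s-(s,s'')s'$. For $X\in\so(\Sp)$,
\begin{equation}\label{ewedge}
\langle X,s\wedge s'\rangle=(Xs,s'),\qquad[X,s\wedge s']=Xs\wedge s'+s\wedge Xs' .
\end{equation}

Let $\Sp_1$, $\Sp_2$ be two copies of $\Sp$, and write $s_1$, $s_2$ for the copies of $s\in\Sp$. Set
$$\q:=\s\oplus\Sp_1\oplus\kk u\oplus\VV\oplus\Sp_2\oplus\kk z .$$
We make $\q$ a Lie algebra as follows. The subalgebra $\s$ acts naturally on $\Sp_1$, $\VV$, $\Sp_2$, and trivially on $u$ and $z$. The only other nonzero brackets are
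\begin{equation}\label{ebr}
[s_1,s'_1]_\q=(1-\pi)(s\wedge s')\in\VV,\qquad[u,s_1]_\q=s_2,\qquad[s_1,s'_2]_\q=(s,s')\,z .
\end{equation}

\begin{prop}\label{pcent}
In both cases \eqref{cases}, $\g^e$ is isomorphic to the direct sum of $\q$ and of an abelian Lie algebra $\mathfrak z$ of dimension $\ell-6$.
\end{prop}

The rest of this section is the proof of Proposition \ref{pcent}.

\subsection{}
Set $k:=2$ in type ${\bf E}_7$ and $k:=4$ in type ${\bf E}_8$. Let $\MM$ be the quadratic space with basis $y_{-k},\dots,y_k$ and form $(y_i,y_j)=(-1)^i\delta_{i+j,0}$. The rule $e_0y_j=y_{j+1}$, with $y_{k+1}=0$, defines a regular nilpotent element $e_0$ of $\so(\MM)$.

Realize the spin module $\NN_0$ of $\so(\MM)$ as the Clifford module, with $yy'+y'y=2(y,y')$, generated by a vector $\omega$ such that $y_0\omega=\omega$ and $y_j\omega=0$ for $j>0$. Then $\omega$ is a highest weight vector, and
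\begin{equation}\label{eleib}
X(yn)=(Xy)n+y(Xn)\qquad(X\in\so(\MM),\ y\in\MM,\ n\in\NN_0).
\end{equation}
The vectors $y_{-j_1}\cdots y_{-j_r}\omega$, with $k\ge j_1>\dots>j_r\ge1$, form a basis of $\NN_0$. They have pairwise distinct weights. So an invariant nondegenerate form on $\NN_0$ pairs two of them nontrivially exactly when their index sets are complementary in $\{1,\dots,k\}$.

Let $\epsilon_+,\epsilon_-$ be a basis of $\kk^2$, and define $e_1\in\mathfrak{sl}_2$ by $e_1\epsilon_-=\epsilon_+$ and $e_1\epsilon_+=0$. Define $\mathfrak a$, $\NN$ and $e$ by
$$\begin{array}{llll}
{\bf E}_7:&\mathfrak a:=\mathfrak{sl}_2\oplus\so(\MM),&\NN:=\kk^2\otimes\NN_0,&e:=e_1+e_0;\\[2pt]
{\bf E}_8:&\mathfrak a:=\so(\MM),&\NN:=\NN_0,&e:=e_0 .
\end{array}$$

The algebra ${\bf E}_8$ has a $\mathbb Z/2$-grading with even part $\so_{16}$ and odd part a half-spin module. The algebra ${\bf E}_7$ has one with even part $\mathfrak{sl}_2\oplus\so_{12}$ and odd part the tensor product of $\kk^2$ and a half-spin module \cite{Ad}. Write the orthogonal algebra as $\so(\MM\oplus\VV)$. As a module over $\mathfrak a\oplus\s$,
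$$\g=\g_{\bar0}\oplus\g_{\bar1},\qquad\g_{\bar0}=\mathfrak a\oplus\s\oplus(\MM\otimes\VV),\qquad\g_{\bar1}=\NN\otimes\Sp .$$
A spin module occurs once in its tensor product with the vector module. Hence $y\otimes v$ acts on $\g_{\bar1}$ by $n\otimes s\mapsto\theta\,yn\otimes vs$, for some constant $\theta\ne0$. The Killing form $\mathcal K$ of $\g$ restricts on $\g_{\bar1}$ to $(n,\tilde n)(s,s')$, for some invariant nondegenerate form on $\NN$.

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ of $\mathfrak a$, with $h$ acting diagonally in the above bases. The eigenvalues of $h$ on the kernels of $e$ are the following:
$$\begin{array}{c|ccc}
&\mathfrak a^e&\MM^e&\NN^e\\\hline
{\bf E}_7&2,2,6&4&2,4\\
{\bf E}_8&2,6,10,14&8&4,10
\end{array}$$
So $e$ is even, and $\dim\g^e$ is $47$ or $48$. The element $e$ is regular in the Levi subalgebra $\mathfrak{sl}_2\oplus\so_6$, respectively $\so_{10}$. It thus lies in the orbit named in \eqref{cases}.

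\subsection{}
Define $n_2,n'\in\NN$ and $u\in\mathfrak a^e$ by
$$\begin{array}{llll}
{\bf E}_7:&n_2:=\epsilon_+\otimes\omega,&n':=\epsilon_-\otimes\omega,&u:=-e_1;\\[2pt]
{\bf E}_8:&n_2:=\omega,&n':=y_{-2}y_{-1}\omega,&u:=\frac13e_0^3,
\end{array}$$
where $e_0^3$ is the cube of $e_0$ as an operator on $\MM$. Set $n_1:=y_{1-k}n_2-n'$. Then
\begin{equation}\label{eu}
en_1=en_2=0,\qquad un_1=n_2 .
\end{equation}
In type ${\bf E}_7$ this is immediate. In type ${\bf E}_8$, \eqref{eleib} gives $e_0(y_{-3}\omega)=y_{-2}\omega=e_0n'$, as well as $e_0^3(y_{-3}\omega)=\omega$ and $e_0^3n'=y_1y_{-1}\omega=-2\omega$.

Set $\Sp_i:=n_i\otimes\Sp$, identify $\VV$ with $y_k\otimes\VV$, and let $z$ be a highest root vector of $\so(\MM)$. It spans the component of $\mathfrak a^e$ of top $h$-eigenvalue. We have
$$\g^e=\s\oplus\mathfrak a^e\oplus\VV\oplus\Sp_1\oplus\Sp_2 .$$
The algebra $\mathfrak a^e$ is abelian, commutes with $\s$, kills $y_k$ and $n_2$, and maps $n_1$ into $\kk n_2$. The table and the $\mathbb Z/2$-grading show that $zn_1=0$, that $[\Sp_1,\Sp_1]\subset\VV$ and $[\Sp_1,\Sp_2]\subset\kk z$, and that all other brackets among $\VV$, $\Sp_1$, $\Sp_2$ vanish.

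We show that these two brackets are nonzero. By the description of the invariant form on $\NN_0$,
$$\rho:=(y_{-k}y_{1-k}n_2,\,n')\ne0,\qquad(y_{-k}y_{1-k}n_2,\,y_{1-k}n_2)=(y_{-k}n',\,n')=0 .$$
Let $X$ be the lowest root vector of $\so(\MM)$ acting on $\NN$ as $y_{-k}y_{1-k}$. Then
$$\mathcal K(X,[n_2\otimes s,n_1\otimes s'])=(Xn_2,n_1)(s,s')=-\rho\,(s,s'),$$
so $[\Sp_1,\Sp_2]\ne0$. Next, for $n,\tilde n\in\NN$,
$$\mathcal K(y_{-k}\otimes v,[n\otimes s,\tilde n\otimes s'])=\theta\,(y_{-k}n,\tilde n)(vs,s').$$
The bracket and the form $(vs,s')$ are both skew-symmetric, so $(y_{-k}n,\tilde n)$ is symmetric in $n$ and $\tilde n$. Hence $(y_{-k}n_1,n_1)=-2\rho\neq0$, and $[\Sp_1,\Sp_1]\ne0$.

These brackets are $\s$-equivariant, so they are nonzero multiples of those in \eqref{ebr}. Rescale $z$ and the identification of $\VV$ with $y_k\otimes\VV$. In view of \eqref{eu}, the subspace $\s\oplus\Sp_1\oplus\kk u\oplus\VV\oplus\Sp_2\oplus\kk z$ becomes a subalgebra isomorphic to $\q$. Finally, let $\mathfrak z$ be a complement to $\kk z$ in the annihilator of $n_1$ in $\mathfrak a^e$. It is central in $\g^e$, has dimension $\dim\mathfrak a^e-2=\ell-6$, and $\g^e=\q\oplus\mathfrak z$. This proves Proposition \ref{pcent}.\qed

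\section{The invariants of $\q$ and proof of Theorems \ref{t1} and \ref{t2}}\label{sinv}

\subsection{}
For $X\in\so(\Sp)$ and $v\in\VV$, set
$$T(X,v):=\tfrac12(vX+Xv).$$
This is a symmetric operator on $\Sp$, with trace $2\langle v,X\rangle$. Since $v^2$ is a scalar, $T(X,v)$ commutes with $v$, and it vanishes for $X\in[v,\so(\Sp)]$. It is a scalar for $X\in\VV$. In particular, $T(\pi X,v)$ is the traceless part of $T(X,v)$.

Suppose that $c(v)=\sigma^2\ne0$. The eigenspaces $\Sp^\pm$ of $v$, with eigenvalues $\pm\sigma$, are isotropic, four-dimensional and dual to each other. Let $X^{++}$ be the block of $X$ which maps $\Sp^+$ to $\Sp^+$. Then $T(X,v)$ acts on $\Sp^+$ as $\sigma X^{++}$, and on $\Sp^-$ as its transpose. So
\begin{equation}\label{echi}
\det(\lambda-T(X,v))=\chi_{X,v}(\lambda)^2,\qquad\text{where}\quad\chi_{X,v}(\lambda):=\det(\lambda-\sigma X^{++}).
\end{equation}
The coefficients of a monic polynomial are polynomial functions of those of its square. Hence $\chi_{X,v}$ is defined for all $(X,v)$ and depends polynomially on $(X,v)$. Its coefficient of $\lambda^3$ is $-\langle v,X\rangle$, and
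\begin{equation}\label{eshift}
\chi_{\pi X,v}(\lambda)=\chi_{X,v}\bigl(\lambda+\tfrac14\langle v,X\rangle\bigr).
\end{equation}

Still for $c(v)\ne0$, we have $\s=\s^v\oplus[v,\VV]$, where the centralizer $\s^v$ is $\so(v^\perp)$. The half-spin representation identifies $\s^v$ with $\mathfrak{sl}(\Sp^+)$.

The group ${\rm Spin}(\VV)\ltimes\VV$ acts on $\s\times\VV$, with $v'\in\VV$ acting by $(J,v)\mapsto(J+[v,v'],v)$. This is the coadjoint action of a Euclidean motion group, whose invariants are well known; see \cite{Pa}. We need them in the following form.

\begin{lemma}\label{leuc}
There are polynomial functions $P_2,P_3,P_4$ on $\s\times\VV$ such that
$$\chi_{J,v}(\lambda)=(\lambda^2+P_2)^2+c(v)\,(P_3\lambda+P_4).$$
The invariants of ${\rm Spin}(\VV)\ltimes\VV$ are generated by $c,P_2,P_3,P_4$.
\end{lemma}

\begin{proof}
Let $J_\VV$ be the action of $J$ on $\VV$, let $\adj$ denote the adjugate, and set
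$$\Gamma(t):=c\bigl(v,\adj(t-J_\VV)\,v\bigr).$$
Suppose that $c=c(v)=\sigma^2\ne0$. Let $\pm x_1,\pm x_2,\pm x_3$ be the eigenvalues on $v^\perp$ of the component of $J$ in $\s^v$. Computing in a basis adapted to $\kk v\oplus v^\perp$, we find $\Gamma(t)=c\prod_i(t^2-x_i^2)$. So
$$\Gamma(t)=ct^6-g_1t^4+g_2t^2-g_3,$$
where $g_1,g_2,g_3$ are polynomial functions on $\s\times\VV$. For a suitable choice of the sign of $x_1$, the roots of $\chi_{J,v}$ are the numbers $\frac\sigma2(\pm x_1\pm x_2\pm x_3)$ with an even number of minus signs. Expanding the product gives
$$\chi_{J,v}(\lambda)=\bigl(\lambda^2-\tfrac14g_1\bigr)^2-\sigma^3x_1x_2x_3\,\lambda-\tfrac14c\,g_2 .$$
Take $P_2:=-g_1/4$ and $P_4:=-g_2/4$, and let $P_3$ be the coefficient of $\lambda$ in $\chi_{J,v}$ divided by $c$. Then $P_3$ is a rational function with $P_3^2=g_3$, so it is a polynomial. The functions $P_i$ are invariant because $c$ and $\chi_{J,v}$ are.

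We claim that $\Pi:=(c,P_2,P_3,P_4)$ maps $\s\times\VV$ onto $\kk^4$. Fix $J$ with distinct eigenvalues $0,\pm a_1,\pm a_2,\pm a_3$ on $\VV$, and decompose $v=v_0+\sum_i(v_i+v_{-i})$ into eigenvectors. Then
$$\Gamma(t)=c(v_0)\prod_j(t^2-a_j^2)+2t^2\sum_ic(v_i,v_{-i})\prod_{j\ne i}(t^2-a_j^2).$$
By Lagrange interpolation, every polynomial of degree at most $3$ in $t^2$ arises in this way. So $(c,g_1,g_2,g_3)$ is surjective. Replacing $J$ by $-J$ changes the sign of $P_3$ only, whence the claim.

Consider two points with the same image under $\Pi$, at which $c\ne0$ and $\chi_{J,v}$ has simple roots. Using ${\rm Spin}(\VV)$, we may assume that they have the same $v$. Using $\VV$, we may assume that their first components lie in $\s^v=\mathfrak{sl}(\Sp^+)$. These components have the same characteristic polynomial, with simple roots, so they are conjugate under the stabilizer ${\rm SL}(\Sp^+)$ of $v$. Thus the general fibers of $\Pi$ are orbits. An invariant polynomial is therefore of the form $\Pi^*(r/r')$, with $r$ and $r'$ coprime polynomials on $\kk^4$. As $\Pi$ is surjective, $r$ vanishes wherever $r'$ does. Hence $r'$ is constant.
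\end{proof}

\subsection{}
Write a point $\xi$ of $\q^*$ as $(J,K,\eta,v,P,m)\in\s\times\Sp\times\kk\times\VV\times\Sp\times\kk$, where
$$\xi(X)=\langle J,X\rangle,\quad\xi(s_1)=(K,s),\quad\xi(u)=\eta,\quad\xi(v')=\langle v,v'\rangle,\quad\xi(s_2)=(P,s),\quad\xi(z)=m$$
for $X\in\s$, $s\in\Sp$, $v'\in\VV$. Each $a\in\q$ defines the vector field $\dot\xi=\xi\circ\ad a$, and $Y(\q)$ is the common kernel of these vector fields. The subalgebra $\s$ acts in the natural way, and $z$ acts by zero. By \eqref{ewedge} and \eqref{ebr}, the other vector fields are as follows, all unlisted components being zero:
\begin{equation}\label{evf}
\begin{array}{ll}
a=s_1:&\dot J=-\pi(s\wedge K),\quad\dot K=vs,\quad\dot\eta=-(P,s),\quad\dot P=ms;\\[2pt]
a=s_2:&\dot J=-\pi(s\wedge P),\quad\dot K=-ms;\\[2pt]
a=u:&\dot K=P;\\[2pt]
a=v':&\dot J=[v,v'].
\end{array}
\end{equation}
In particular, the following polynomials are invariant:
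$$m,\qquad c:=c(v),\qquad W:=2m\eta+(P,P).$$
For $m\ne0$, set
$$\Sigma:=J-\frac1m\,K\wedge P-\frac1{2m^2}\,P\wedge vP\ \in\ \so(\Sp).$$
The functions $W$ and $\Sigma$ are modelled on the internal energy and the spin in the theory of the Galilei group \cite{LL}.

\begin{lemma}\label{lm}
The algebra $Y(\q)[m^{-1}]$ is generated by $m^{\pm1}$, $c$, $W$ and the functions $P_i(\pi\Sigma,v)$, $i=2,3,4$.
\end{lemma}

\begin{proof}
By \eqref{evf}, the derivative $\dot\Sigma$ is $0$ for $a=u$, is $[v,v']$ for $a=v'$, and is $(1-\pi)(s\wedge P)$ for $a=s_2$. For $a=s_1$,
\begin{align*}
\dot\Sigma&=-\pi(s\wedge K)-\frac1m\,(vs\wedge P+mK\wedge s)-\frac1{2m}\,(s\wedge vP+P\wedge vs)\\
&=(1-\pi)(s\wedge K)-\frac1{2m}\,[v,s\wedge P].
\end{align*}
In all four cases, $\dot v=0$ and $\dot\Sigma\in\VV+[v,\so(\Sp)]$. So $T(\pi\Sigma,v)$ has zero derivative. This operator is also $\s$-equivariant. Hence $\chi_{\pi\Sigma,v}$ and the functions $P_i(\pi\Sigma,v)$ are invariant. They are regular where $m\ne0$.

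Conversely, let $\psi\in Y(\q)[m^{-1}]$. Where $m\neq0$, the flow of a suitable $s_1$ moves $P$ to $0$, and then the flow of a suitable $s_2$ moves $K$ to $0$ without changing $P$. So $\psi$ is determined by its restriction to the set $\{K=P=0,\ m\ne0\}$. On this set, $\Sigma=J$ and $W=2m\eta$. The restriction of $\psi$ is invariant under ${\rm Spin}(\VV)\ltimes\VV$. By Lemma \ref{leuc}, it is a polynomial in $m^{\pm1}$, $\eta$, $c$ and the $P_i(J,v)$. The lemma follows.
\end{proof}

\subsection{}
We now control the poles along $m=0$. Define the following functions on $\q^*$, the second one for $m\ne0$:
$$\nu:=(vK,P)+c\eta,\qquad\Delta(\lambda):=m^2\chi_{\Sigma,v}(\lambda)=m^2\lambda^4+\Delta_3\lambda^3+\cdots+\Delta_0 .$$
By \eqref{ewedge}, and since $(vP,vP)=-c\,(P,P)$,
\begin{equation}\label{eD3}
\Delta_3=-m^2\langle v,\Sigma\rangle=m\,(vK,P)-\frac c2\,(P,P)=m\nu-\frac c2\,W .
\end{equation}

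\begin{prop}\label{pkey}
{\rm(i)} The functions $\Delta_i$ are polynomials on $\q^*$.

{\rm(ii)} The image of the map $\Phi:=(c,m,\nu,\Delta_0,\dots,\Delta_3)$ from $\q^*$ to ${\rm Specm}\,B$ contains every point at which $m=0$ and $c\ne0$.
\end{prop}

\begin{proof}
Fix $v$ with $c(v)=\sigma^2\ne0$, and write $s=s^++s^-$ with $s^\pm\in\Sp^\pm$. For $a\in\Sp^+$ and $b\in\Sp^-$, let $a\otimes b$ be the endomorphism $s\mapsto(b,s)a$ of $\Sp^+$. Then
$$(K\wedge P)^{++}=K^+\otimes P^--P^+\otimes K^-,\qquad(P\wedge vP)^{++}=-2\sigma\,P^+\otimes P^- .$$
It follows that the polar part of $\sigma\Sigma^{++}$ can be written with a single operator of rank at most one:
$$\sigma\Sigma^{++}=Z+\frac1{m^2}\,a\otimes b,$$
where
$$Z:=\sigma J^{++}+K^+\otimes K^-,\qquad a:=\sigma P^+-mK^+,\qquad b:=\sigma P^-+mK^- .$$
By \eqref{echi} and the formula for the determinant of a rank one perturbation,
\begin{equation}\label{erk1}
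\Delta(\lambda)=m^2\det(\lambda-Z)-\bigl(b,\adj(\lambda-Z)\,a\bigr).
\end{equation}

(i) The functions $\Delta_i$ lie in $\kk[\q^*][m^{-1}]$. By \eqref{erk1}, they involve no negative power of $m$ whenever $c(v)\ne0$. So they are polynomials, and \eqref{erk1} remains valid for $m=0$.

(ii) Take $m=0$ and $K=0$. Choose $J\in\s^v=\mathfrak{sl}(\Sp^+)$ such that $Z$ has distinct eigenvalues $\zeta_1,\dots,\zeta_4$. Let $P_i^+$ be the coordinates of $P^+$ in a basis of eigenvectors, and $P_i^-$ those of $P^-$ in the dual basis. Then
$$\nu=c\eta,\qquad\Delta(\lambda)=-c\sum_{i=1}^4P_i^+P_i^-\prod_{j\ne i}(\lambda-\zeta_j).$$
As $\eta$ and $P$ vary, $\nu$ takes any value and, independently, $\Delta$ is any polynomial of degree at most $3$. The nonzero value of $c$ was arbitrary.
\end{proof}

\begin{theorem}\label{tq}
The comorphism $\Phi^*$ induces an isomorphism from $R$ onto $Y(\q)$.
\end{theorem}

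\begin{proof}
We apply Lemma \ref{lcrit}. Condition (1) is clear, and Condition (2) is Proposition \ref{pkey}(ii). Comparing \eqref{eD3} with \eqref{ewp}, we see that $\Phi^*w=W$. By \eqref{eshift} and \eqref{eD3},
$$\frac1{m^2}\,\Delta\Bigl(\lambda-\frac{\Delta_3}{4m^2}\Bigr)=\chi_{\pi\Sigma,v}(\lambda).$$
So $\Phi^*p_i=P_i(\pi\Sigma,v)$, by \eqref{ewp} and Lemma \ref{leuc}. Condition (3) is then Lemma \ref{lm}.
\end{proof}

\subsection{}
We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{pcent}, Theorem \ref{tq} and Proposition \ref{pcub},
$$Y(\g^e)\simeq Y(\q)\otimes\Sym(\mathfrak z)\simeq R\otimes\Sym(\mathfrak z)\simeq\kk[\CC]^U\otimes\Sym(\mathfrak z).$$
Give $m$, $c$, $\nu$, $\Delta_i$ the degrees $1$, $2$, $3$, $10-2i$. Then $\Phi^*$ and $\Psi^*$ both preserve degrees. This proves (i). Assertion (ii) is the equality $R[m^{-1}]=R_m$, which is Condition (3) of Lemma \ref{lcrit}.

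By Lemma \ref{lcrit}, the elements $I_2$, $I_3$ and $\varphi_n$ belong to $R$. Their degrees are $12$, $18$ and $3n+1$, because $\partial$ has degree $3$. By \eqref{eRc} and Proposition \ref{pder}(iii), they generate $R[c^{-1}]$ over $\kk[c^{\pm1}]$. Finally, by \eqref{eRc}, setting $c=1$ and $\mathfrak z=0$ defines a morphism of algebras $Y(\g^e)\to A^\delta$ which fixes every $\varphi_n$. So the last statement of (iii) follows from Proposition \ref{pder}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t2}(iii), $Y(\g^e)$ is not finitely generated. It is nonnegatively graded, with $\kk$ in degree $0$, and a noetherian algebra of this kind is finitely generated.
\end{proof}

\section{Consequences of Theorem \ref{t1}}\label{scons}

\subsection{}
Let $e$ be an even nilpotent element, and let $\g=\bigoplus_i\g(i)$ be the grading by the eigenvalues of $\ad h$. Set $\mathfrak p:=\bigoplus_{i\ge0}\g(i)$ and $\mathfrak n:=\bigoplus_{i>0}\g(i)$, and let $G_{\mathfrak p}$ be the parabolic subgroup with Lie algebra $\mathfrak p$. Then $G^e\subset G_{\mathfrak p}$ and $[\mathfrak p,e]=\mathfrak n$, so $G_{\mathfrak p}.e$ is open in $\mathfrak n$.

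The injectivity of the restriction map in the next lemma is due to Panyushev and Yakimova \cite[Section 3]{PY}, who also prove surjectivity under a polynomiality hypothesis.

\begin{lemma}\label{lpar}
For $e$ even, $Y(\mathfrak p\ltimes\g/\mathfrak p)\simeq\Sym(\g^e)^{G^e}$.
\end{lemma}

\begin{proof}
The Killing form identifies the dual of $\mathfrak p\ltimes\g/\mathfrak p$ with $\g/\mathfrak n\times\mathfrak n$, and the dual of $\g^e$ with $\g/[e,\g]$. In these terms, $Y(\mathfrak p\ltimes\g/\mathfrak p)$ consists of the $G_{\mathfrak p}$-invariant polynomials $\phi(x,y)$ on $\mathfrak n\times\g$ that are unchanged when $y$ is translated by $\mathfrak n+[x,\g]$. For $x\in G_{\mathfrak p}.e$, the latter space equals $[x,\g]$. So $\phi\mapsto\phi(e,\cdot)$ is an injective morphism into $\Sym(\g^e)^{G^e}$.

Let $\psi\in\Sym(\g^e)^{G^e}$, viewed as a polynomial on $\g$. The formula $\phi(g.e,y):=\psi(g^{-1}.y)$ defines a polynomial in $y$ whose coefficients are regular functions on $G.e$. The boundary of $G.e$ has codimension at least $2$ in $\overline{G.e}$, so these coefficients are integral over $\kk[\overline{G.e}]$. Their restrictions to $G_{\mathfrak p}.e$ are thus rational functions on $\mathfrak n$, integral over $\kk[\mathfrak n]$. Hence they are polynomials, and $\phi$ defines a polynomial on $\mathfrak n\times\g$. It has the required invariance properties by density, and $\phi(e,\cdot)=\psi$.
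\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary \ref{c1}]
(i) By Duflo's theorem \cite{Du}, the center of the enveloping algebra of a finite-dimensional Lie algebra $\mathfrak a$ is isomorphic, as an algebra, to $Y(\mathfrak a)$. Apply Theorem \ref{t1}.

(ii) The algebra $Y':=\Sym(\g^e)^{G^e}$ is the algebra of invariants of the finite component group of $G^e$ acting on $Y(\g^e)$. So $Y(\g^e)$ is integral over $Y'$, and its fraction field is a finite extension of that of $Y'$. If $Y'$ were finitely generated, its integral closure in this extension would be a finite $Y'$-module. The submodule $Y(\g^e)$ would then be finite over $Y'$, contrary to Theorem \ref{t1}. The second statement follows from Lemma \ref{lpar}, since $e$ is even.

(iii) Here $\g^e[t]$ acts on $t^{-1}\g^e[t^{-1}]\simeq\g^e[t,t^{-1}]/\g^e[t]$, and the derivation is induced by $-d/dt$. Give degree $n$ to $\g^et^{-n-1}$. The invariants form a graded subalgebra of $\Sym(t^{-1}\g^e[t^{-1}])$, whose component of degree $0$ is $Y(\g^e)$. The derivation has degree $1$. If finitely many elements generated the invariants as a differential algebra, their components of degree $0$ would generate $Y(\g^e)$. This contradicts Theorem \ref{t1}.
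\end{proof}

\section{Remarks and a question}\label{srem}

\subsection{}
The invariants $\varphi_n$ come from an elliptic curve. Set $\wp:=-\partial(\partial m/m)$. By \eqref{eH}, $\wp=-H_2/3m^2$ and $\partial\wp=-2H_3/m^3$. The classical relation $H_2^3-48I_2\Delta_4^2H_2+64I_3\Delta_4^3=-27H_3^2$ then reads
$$(\partial\wp)^2=4\wp^3-\tfrac{64}3I_2\,\wp-\tfrac{256}{27}I_3 .$$
Thus the central element $m$ satisfies the differential equation of the Weierstrass function $\sigma$, and the $\varphi_n$ are its successive derivatives.

Proposition \ref{pder} was suggested by Serre's example \cite[Chapter VI, \S3]{Ha}. This is an affine line bundle over an elliptic curve which has no nonconstant regular function, although the pull-back of an ample line bundle has an infinite-dimensional space of sections. The components of weights $0$ and $1$ of $A^\delta$ behave in the same way.

\subsection{}
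Our results settle Question \ref{qA}, but they do not classify the orbits for which finite generation fails. The proof depends on the special form of the quartic $\Delta$, whose leading coefficient is the square of $m$, and on the presence of the coordinate $\nu$.

\begin{quest}
Are the two orbits \eqref{cases} the only nilpotent orbits of exceptional simple Lie algebras for which $\Sym(\g^e)^{\g^e}$ is not finitely generated?
\end{quest}

\end{document}
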